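\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\row}{\mathrm{row}}

\begin{document}
\title{$K$-evacuation and maximal increasing and decreasing sequences\\ in fillings of arbitrary polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary polyomino, we determine all permutations of the rows and columns that preserve the joint distribution of the longest northeast and southeast chains over $01$-fillings with at most one 1 per column and prescribed nonempty rows and columns. This contains the theorem of Guo and Poznanovi\'c for stack polyominoes and its extension to moon polyominoes by Bloom and Saracino. For unrestricted $01$-fillings, we show that the invariance holds for exactly six of the sixteen pairs of strict and weak chains. The bijections combine the Bloom--Saracino correspondence with the $K$-evacuation of Thomas and Yong. We also characterize the polyominoes for which the distribution is symmetric, and those for which one statistic dominates the other. The latter result includes the skew shape conjecture of Jel\'inek and Karpilovskij.
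\end{abstract}

\section{Introduction}\label{S:intro}

We identify $(x,y)\in\mathbb{Z}^2$ with the box in row $x$ and column $y$, numbering rows upward and columns from left to right. By a \emph{polyomino} we mean any finite set of boxes; it may be disconnected or have holes. It is \emph{convex} if no row or column has a gap, and \emph{intersection-free} if its rows, regarded as sets of column indices, are nested. \emph{Moon polyominoes} are those with both properties, and \emph{stack polyominoes} are the left-justified moon polyominoes.

A \emph{rectangle} is a product $R=I_R\times J_R$ of two nonempty intervals. It is \emph{thick} if $|I_R|,|J_R|\ge2$, and \emph{thin} otherwise. The \emph{maximal rectangles} of a polyomino $\cP$ are the inclusion-maximal rectangles contained in $\cP$. Two sets \emph{overlap} if they intersect and neither contains the other. Maximal rectangles $R,S$ form a \emph{skew pair} if $I_R$ overlaps $I_S$ and $J_R$ overlaps $J_S$; both are then thick. The \emph{slope} of the pair is \emph{positive} if the lower rectangle is also the one further to the left, and \emph{negative} otherwise.

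In a filling of $\cP$ with nonnegative integers, an \emph{$ne$-chain} is a sequence of nonzero entries, all lying in one rectangle contained in $\cP$, which moves strictly up and strictly right at each step. An \emph{$se$-chain} moves strictly down and strictly right instead. We also write $ne$ and $se$ for the greatest lengths of such chains. Fix finite intervals $X,Y$ with $\cP\subseteq X\times Y$. For $A\subseteq X$ and $B\subseteq Y$, let $N(\cP;A,B;ne=u,se=v)$ count the $01$-fillings of $\cP$ with at most one 1 per column whose set of nonempty rows is $A$, whose set of nonempty columns is $B$, and for which $ne=u$ and $se=v$.

A pair $\pi=(\sigma,\tau)$ of permutations of $X$ and $Y$ acts on boxes by $\pi(x,y)=(\sigma x,\tau y)$. We call $\pi$ \emph{admissible} for $\cP$ if $R\mapsto\pi R$ is a bijection from the thick maximal rectangles of $\cP$ to those of $\pi\cP$, and every skew pair has the same slope as its image. Figure~\ref{fig:1} shows an example.

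\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.45]
\foreach \r/\a/\b in {1/3/4,2/3/4,3/1/5,4/1/6,5/3/6,6/4/5}
 {\foreach \c in {\a,...,\b} {\draw (\c,\r) rectangle ++(1,1);}}
\node at (4,0) {\small a. $\cP$};
\begin{scope}[xshift=11cm]
\foreach \r/\a/\b in {1/2/3,2/2/3,3/1/4,4/1/6,5/2/6,6/3/4}
 {\foreach \c in {\a,...,\b} {\draw (\c,\r) rectangle ++(1,1);}}
\node at (4,0) {\small b. $\pi\cP$};
\end{scope}
\end{tikzpicture}
\caption{The pair $\sigma=125436$, $\tau=652341$ is admissible for $\cP$.}
\label{fig:1}
\end{figure}

\begin{thm}\label{T:main}
Let $\cP$ be any polyomino and let $\pi=(\sigma,\tau)$ be any permutation of its rows and columns. The following are equivalent.
\begin{itemize}
\item[(a)] For all $A$, $B$, $u$, $v$,
\[N(\cP;A,B;ne=u,se=v)=N(\pi\cP;\sigma A,\tau B;ne=u,se=v).\]
\item[(b)] This equality holds whenever $|A|=|B|\le3$.
\item[(c)] $\pi$ is admissible for $\cP$.
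\end{itemize}
\end{thm}

Reversing the order of the rows preserves maximal rectangles, changes every slope, and exchanges $ne$ with $se$. Theorem~\ref{T:main} therefore also decides when the distribution is symmetric.

\begin{cor}\label{C:sym}
A polyomino $\cP$ satisfies
\[N(\cP;A,B;ne=u,se=v)=N(\cP;A,B;ne=v,se=u)\]
for all $A$, $B$, $u$, $v$ if and only if it has no skew pair.
\end{cor}

To drop the restriction on column sums, one has to say how chains treat two 1's in the same row or column. As in~\cite{Kra}, a capital letter means that the step in that direction is weak. For instance, an $sE$-chain is a sequence of distinct 1's, in one rectangle of $\cP$, which moves strictly down and weakly right. A \emph{type} is a pair $(\alpha,\beta)$ with $\alpha\in\{ne,nE,Ne,NE\}$ and $\beta\in\{se,sE,Se,SE\}$. We call the following six types \emph{good}:
\[(ne,sE),\quad(nE,se),\quad(ne,Se),\quad(Ne,se),\quad(nE,Se),\quad(Ne,sE).\]
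On fillings with at most one 1 per column, the first two coincide with $(ne,se)$.

\begin{thm}\label{T:types}
{\rm(a)} Let $(\alpha,\beta)$ be good. Suppose that $\pi$ is admissible for $\cP$ and also maps the set of thin maximal rectangles of $\cP$ onto that of $\pi\cP$; the latter is automatic if $\cP$ and $\pi\cP$ are convex. Then there is a bijection from all $01$-fillings of $\cP$ to all $01$-fillings of $\pi\cP$ which preserves $\alpha$, $\beta$ and the number of 1's. Up to $\pi$, it preserves the nonempty rows and columns, the column sums if the type involves $nE$ or $sE$, and the row sums if it involves $Ne$ or $Se$.

{\rm(b)} For each of the other ten types there are a Ferrers shape and an $n$ for which reversing the order of the rows changes the distribution of $(\alpha,\beta)$ over $01$-fillings with $n$ ones.
\end{thm}

When skew pairs exist but all have the same slope, the symmetry fails in a definite direction.

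\begin{thm}\label{T:ineq}
A polyomino $\cP$ has no negative skew pair if and only if, for all $k\ge1$ and all prescribed row and column sums, its nonnegative integer fillings $F$ with these sums satisfy
\[\#\{F: se(F)<k\}\le\#\{F: ne(F)<k\}.\]
\end{thm}

The symmetry of crossings and nestings in set partitions~\cite{CDDSY} was extended to fillings of Ferrers shapes by Krattenthaler~\cite{Kra} and to linked partitions by Chen, Guo, and Pang~\cite{CGP}. Invariance of the single statistic $ne$ under rearrangement of the shape is due to Jonsson and Welker~\cite{Jon,JW} for stack polyominoes and to Rubey~\cite{Rub} for moon polyominoes. Rubey's work also covers the types $(nE,Se)$ and $(Ne,sE)$ on moon polyominoes. For the pair $(ne,se)$ and at most one 1 per column, Guo and Poznanovi\'c~\cite{GP} proved invariance for stack polyominoes (see~\cite{GL} for another proof) and conjectured it for moon polyominoes. Bloom and Saracino~\cite{BS} proved this conjecture, and theirs is the closest earlier result to Theorem~\ref{T:main}. The failure of the type $(ne,se)$ for unrestricted fillings was found by de Mier~\cite{dM}.

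Beyond moon polyominoes, the single statistic $ne$ was studied by Poznanovi\'c and Yan~\cite{PY} on almost-moon polyominoes, and by Jel\'inek and Karpilovskij~\cite{JK} on skew shapes. The latter authors proved that $ne$ and $se$ are equidistributed on skew shapes without skew pairs. They conjectured the inequality of Theorem~\ref{T:ineq} for all skew shapes when every row and column sum equals 1.

Our proof uses the main tool of~\cite{BS} to reverse the rows of a rectangle without changing the chain lengths in any of its strips. The idea of combining a half-turn with the decoupling of horizontal and vertical strips was used by Dauvergne~\cite{Dau} for last passage percolation and classical RSK; see also Galashin's flip theorem~\cite{Gal}. The main new step here is to show that such reversals generate every admissible permutation of every polyomino. For this we pass through intermediate objects which need not be polyominoes.

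Section~\ref{S:tools} recalls what we need about increasing tableaux and constructs the reversal. Section~\ref{S:proof} proves Theorems~\ref{T:main} and~\ref{T:types}(a). In Section~\ref{S:special} we recover the theorems of~\cite{GP,BS} and prove Theorem~\ref{T:ineq}. Section~\ref{S:discussion} contains the proof of Theorem~\ref{T:types}(b) and other limits on possible extensions.

\section{Main Tools}\label{S:tools}

We write $[m]=\{1,\dots,m\}$. For a word $w$, let $\ell(w)$ be the pair formed by the lengths of its longest strictly increasing and longest strictly decreasing subsequences. Let $w|_{[a,b]}$ be the subword of letters in $[a,b]$.

\subsection{Jeu de Taquin and $K$-Knuth Equivalence}

An \emph{increasing tableau} is a filling of a straight or skew Young diagram, in English notation, by positive integers which increase strictly along rows and columns. Its reading word $\row(T)$ lists the rows from bottom to top, each from left to right. If $T$ has straight shape, then $\ell(\row(T))$ consists of the number of columns and the number of rows of $T$. Indeed, an increasing subsequence meets each column at most once, a decreasing one meets each row at most once, and the first row and first column attain these bounds.

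A \emph{slide}~\cite{TY} starts by placing a $\bullet$ in some inner corners of $T$. Then, for $b=1,2,\dots$ in turn, every $\bullet$ adjacent to a $b$ becomes a $b$, and simultaneously every $b$ adjacent to a $\bullet$ becomes a $\bullet$. At each stage no two $\bullet$'s are adjacent. Deleting the $\bullet$'s at the end leaves an increasing tableau.

\emph{$K$-Knuth equivalence} $\equiv$ is the congruence on words generated by $xzy\equiv zxy$ and $yxz\equiv yzx$ for $x<y<z$, together with $xx\equiv x$ and $xyx\equiv yxy$. Equivalent words use the same letters.

\begin{thm}[{\cite[Theorem 6.2, Lemma 5.5]{BuS}, \cite[Proposition 37]{Gae}}]\label{T:knuth}
A slide does not change the $K$-Knuth class of the reading word. If $w\equiv w'$, then $\ell(w)=\ell(w')$, and $w|_{[a,b]}\equiv w'|_{[a,b]}$ for all $a\le b$.
\end{thm}

\subsection{$K$-Evacuation}

The involution in the next lemma is the $K$-evacuation of Thomas and Yong~\cite{TY}. We repeat their growth diagram argument in order to extract the property we need.

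\begin{lem}\label{L:evac}
There is a shape-preserving involution $W\mapsto W^*$ on increasing tableaux of straight shape with entries in $[m]$ such that, for $1\le a\le b\le m$,
\[\ell\big(\row(W^*)|_{[m+1-b,\,m+1-a]}\big)=\ell\big(\row(W)|_{[a,b]}\big).\]
\end{lem}

\begin{proof}
Put $W_0=W$. Obtain $W_a$ from $W_{a-1}$ by deleting the entry $a$ from the top left box and sliding into that box; if $a$ does not occur, put $W_a=W_{a-1}$. For $0\le a\le b\le m$, let $\lambda^{a,b}$ be the shape formed by the entries $\le b$ of $W_a$. Thus $\lambda^{a,a}=\emptyset$. By Theorem~\ref{T:knuth} and induction, $\row(W_a)\equiv\row(W)|_{[a+1,m]}$. Hence
\begin{equation}\label{eq:shape}
\ell\big(\row(W)|_{[a+1,b]}\big)=\big(\text{number of columns of }\lambda^{a,b},\ \text{number of rows of }\lambda^{a,b}\big).
\end{equation}

Let $1\le a<b\le m$, $\mu=\lambda^{a,b-1}$ and $\nu=\lambda^{a-1,b}$. In the slide producing $W_a$, the $\bullet$'s and $b$'s together occupy $\nu/\mu$ at step $b$. The $\bullet$'s occupy $\lambda^{a-1,b-1}/\mu$ before this step and $\nu/\lambda^{a,b}$ after it. The definition of a slide therefore gives the following rule: the symmetric difference of $\lambda^{a-1,b-1}$ and $\lambda^{a,b}$ is the set of boxes of $\nu/\mu$ that have no neighbor in $\nu/\mu$.

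This rule determines the whole array from the shapes $\lambda^{0,b}$. It is symmetric in $\lambda^{a-1,b-1}$ and $\lambda^{a,b}$, so the array $\kappa^{a,b}=\lambda^{m-b,m-a}$ obeys it too. The successive differences of the chain $\kappa^{0,0}\subseteq\dots\subseteq\kappa^{0,m}$ are the final positions of the $\bullet$'s in the slides, so they contain no adjacent boxes. Placing $b$ in the boxes of $\kappa^{0,b}/\kappa^{0,b-1}$ thus defines an increasing tableau $W^*$ of the same shape as $W$, and its array is $\kappa$. It follows that $W^{**}=W$, and~\eqref{eq:shape} gives the stated equality.
\end{proof}

\subsection{The Bloom--Saracino Correspondence}

Bloom and Saracino write a word along an antidiagonal and apply $K$-infusion with the minimal staircase tableau. We use only the following properties of the result.

\begin{thm}[{\cite[Lemma 2.9, proof of Theorem 2.13, and Theorem 2.14]{BS}}]\label{T:BS}
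Let $n\ge2$, and let $\mathrm{INC}(\lambda)$ be the set of increasing tableaux of straight shape $\lambda$. There are sets $\mathcal{M}_{n,\lambda}$ and a bijection $w\mapsto(W(w),M(w))$ from words of length $n$ in the positive integers to $\bigsqcup_\lambda\mathrm{INC}(\lambda)\times\mathcal{M}_{n,\lambda}$ such that
\begin{itemize}
\item[(i)] $w\equiv\row(W(w))$;
\item[(ii)] if $M(w)=M(w')$, then $\ell(w_i\cdots w_j)=\ell(w'_i\cdots w'_j)$ for all $i\le j$.
\end{itemize}
\end{thm}

For $w\in[m]^n$, let $w^*$ be the word corresponding to $(W(w)^*,M(w))$. If $n\le1$, obtain $w^*$ by replacing each letter $a$ with $m+1-a$. By Theorems~\ref{T:knuth} and~\ref{T:BS} and Lemma~\ref{L:evac}, $w\mapsto w^*$ is an involution on $[m]^n$ satisfying
\begin{equation}\label{eq:star}
\ell(w^*_i\cdots w^*_j)=\ell(w_i\cdots w_j),\qquad
\ell\big(w^*|_{[m+1-b,\,m+1-a]}\big)=\ell\big(w|_{[a,b]}\big).
\end{equation}

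\subsection{Reversing a Rectangle}

Fix a good type $(\alpha,\beta)$. Here and in Section~\ref{S:proof}, a \emph{filling} is an arbitrary $01$-filling. A \emph{grid} is a product $I\times J$ of two finite linearly ordered sets, which we picture as a rectangle. For a filling of a grid, let $\st$ be the pair of lengths of its longest $\alpha$-chain and longest $\beta$-chain. A \emph{half-turn}, that is, the reversal of both orders, does not change $\st$. The \emph{horizontal strips} of the grid are the sets $I'\times J$ and its \emph{vertical strips} are the sets $I\times J'$, where $I'$ and $J'$ are intervals.

\begin{lem}\label{L:rev}
Let $K$ be a grid, and let $K'$ be the same set of boxes with the order of the rows, or the order of the columns, reversed. There is a bijection from fillings of $K$ to fillings of $K'$ which preserves $\st$ on every horizontal and every vertical strip.
\end{lem}

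Here a strip is the same set of boxes on both sides, read with the orders of $K$ before the bijection and with those of $K'$ after it.

\begin{proof}
The two choices of $K'$ differ by a half-turn. Transposition fixes $ne$ and $se$, and exchanges $nE$ with $Ne$ and $sE$ with $Se$. So we may assume that the rows $1,\dots,m$ are reversed and that $\alpha=nE$ or $\beta=sE$.

Fix the column sums $c_1,c_2,\dots$, with total $n$. Read the columns from left to right and record the rows of the 1's in each, in increasing order if $\alpha=nE$ and in decreasing order if $\beta=sE$. This identifies the fillings with the words $w\in[m]^n$ whose successive factors of lengths $c_1,c_2,\dots$ are strictly monotone in the chosen direction.

Suppose the type is $(ne,sE)$ or $(nE,se)$. Then $\alpha$-chains and $\beta$-chains correspond to strictly increasing and strictly decreasing subsequences of $w$. Vertical strips correspond to factors, and horizontal strips to the words $w|_{[a,b]}$. Strict monotonicity of a factor is detected by $\ell$. Hence, by~\eqref{eq:star}, $w^*$ encodes a filling of $K'$ with the same column sums. Since the $i$-th row of $K'$ is the $(m+1-i)$-th row of $K$, equations~\eqref{eq:star} say that $\st$ is preserved on all strips.

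Suppose the type is $(Ne,sE)$ or $(nE,Se)$. Fix the row sums $r_1,\dots,r_m$ as well, and cut $[n]$ into successive intervals $L_i$ of lengths $r_i$. Replace the copies of $i$ in $w$ by the elements of $L_i$, in increasing order if $\alpha=Ne$ and in decreasing order if $\beta=Se$. We obtain a permutation $p$ of $[n]$ whose prescribed factors are monotone in one direction and whose restrictions to the $L_i$ are monotone in the other. Each such permutation comes from exactly one $01$-filling, because none of these factors can contain two elements of the same $L_i$. Chains again correspond to monotone subsequences. Form $p^*$ over the alphabet $[n]$. By~\eqref{eq:star} it contains every letter, and it is a permutation of the same kind for the column sums $c_1,c_2,\dots$ and the row sums $r_m,\dots,r_1$. We conclude as before.
\end{proof}

\begin{lem}\label{L:replace}
Let $Z$ be a horizontal strip of a filled grid $G$. Suppose that the rows of $Z$ are reordered and its filling is changed, in such a way that $\st$ is preserved on every vertical strip of $Z$. Then $\st$ is preserved on every vertical strip of $G$, and in particular on $G$. The same holds with rows and columns exchanged.
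\end{lem}

\begin{proof}
Take a chain in a vertical strip of $G$. Its entries in $Z$ are consecutive in the chain. If there are any, let $Z'$ be the smallest vertical strip of $Z$ containing them. The new filling of $Z'$ contains a chain of the same kind and length, which we substitute for them. The result is a chain, since the remaining entries lie in rows outside $Z$ and the new entries stay between the first and last columns of the old ones. Thus neither chain length decreases. The hypothesis is symmetric, so neither increases.
\end{proof}

\begin{lem}\label{L:swap}
Let $K=I\times(C\cup D)$ be a grid in which all of $C$ precedes all of $D$. Obtain $K'$ by interchanging $C$ and $D$, keeping the order within each. There is a bijection from fillings of $K$ to fillings of $K'$ which preserves $\st$ on every horizontal strip, and on every vertical strip contained in $I\times C$ or in $I\times D$.
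\end{lem}

\begin{proof}
Use Lemma~\ref{L:rev} to reverse the columns of $I\times C$, then those of $I\times D$, and then those of the whole grid. The first two steps preserve $\st$ on the horizontal strips of the whole grid by Lemma~\ref{L:replace}.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

Let $\cR$ be the set of thick maximal rectangles of $\cP$. A \emph{segment} of $\cP$ is a maximal run of consecutive boxes in one row or one column. On a one-column grid with $c$ ones we have $nE=sE=c$ and $ne=se=Ne=Se=\min(c,1)$. On a one-row grid the roles of $nE,sE$ and $Ne,Se$ are exchanged. In particular, $\st$ on such a grid does not depend on the order of its boxes. The positive parts of our theorems will follow from the next statement.

\begin{prop}\label{P:bij}
Let $(\alpha,\beta)$ be good and let $\pi$ be admissible for $\cP$. There is a bijection $f$ from fillings of $\cP$ to fillings of $\pi\cP$ such that $\st(f(F)|_{\pi Z})=\st(F|_Z)$ whenever $Z\in\cR$ or $Z$ is a segment of $\cP$.
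\end{prop}

We partially order $\cR$ by putting $R\le S$ if $I_R\subseteq I_S$ and $J_R\supseteq J_S$. Two sets of boxes \emph{meet} if they have a box in common.

\begin{lem}\label{L:poset}
Suppose that $R,S\in\cR$ meet.
\begin{itemize}
\item[(i)] Each of the conditions $I_R\subseteq I_S$ and $J_R\supseteq J_S$ implies $R\le S$. Hence $R$ and $S$ are comparable or form a skew pair.
\item[(ii)] If $|I_R\cap I_S|\ge2$, there is $T\in\cR$ with $T\le R,S$ and $I_T=I_R\cap I_S$. If $|J_R\cap J_S|\ge2$, there is $T\in\cR$ with $T\ge R,S$ and $J_T=J_R\cap J_S$.
\end{itemize}
\end{lem}

\begin{proof}
The rectangle $U=(I_R\cap I_S)\times(J_R\cup J_S)$ lies in $\cP$. If $I_R\subseteq I_S$, it contains $R$, so $J_S\subseteq J_R$ by maximality. Together with the transposed argument, this proves (i). If $U$ is thick, choose $T\in\cR$ containing it. Then $T\le R,S$ by (i), so $I_T=I_R\cap I_S$. The other half of (ii) is the transposed statement.
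\end{proof}

From now on we keep the boxes of $\cP$, its segments, and the family $\cR$ fixed as sets, and we vary the orders. An \emph{arrangement} consists of a linear order $\prec$ on $X$ in which every $I_R$ is an interval, and of a linear order $<_R$ on $J_R$ for each $R\in\cR$, subject to the following condition:
\begin{quote}
whenever $R$ and $S$ meet, $J_R\cup J_S$ has a linear order, called the \emph{joint order}, in which $J_R$ and $J_S$ are intervals with the orders $<_R$ and $<_S$.
\end{quote}
The orders $<_R$ need not come from a single order on $Y$. An arrangement makes each $R\in\cR$ a grid. For a skew pair $R,S$, the set $J_R\cap J_S$ is an initial interval of one of $J_R,J_S$ and a final interval of the other, and likewise for rows. So an arrangement gives each skew pair a slope.

Two arrangements are \emph{equivalent} if they give every skew pair the same slope and there is a bijection $F\mapsto F'$ on fillings of $\cP$ with the following property: on every $R\in\cR$ and every segment, $\st$ of $F$ in the first arrangement equals $\st$ of $F'$ in the second.

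Our bijections will apply Lemma~\ref{L:rev} or~\ref{L:swap} to a grid $K$ contained in a member of $\cR$, leaving all other entries in their boxes. Such a step preserves $\st$ on each row and column of $K$. A segment that meets $K$ does so in a whole row or column of $K$. Hence the condition on segments will always hold, and we need only check the members of $\cR$.

The first lemma changes the row order, at the cost of some change in the column orders.

\begin{lem}\label{L:rows}
Given an arrangement, let $I$ be an interval of $(X,\prec)$ which overlaps no $I_R$. Then there is an equivalent arrangement whose row order is obtained from $\prec$ by reversing $I$.
\end{lem}

\begin{proof}
We may assume $|I|\ge2$. Call $R\in\cR$ \emph{tall} if $I_R\supseteq I$ and \emph{short} if $I_R\subsetneq I$. The remaining rectangles have no row in $I$. Let $T_1,\dots,T_k$ be the minimal tall rectangles with respect to $\le$, where possibly $k=0$. Write $J_i$ for $J_{T_i}$ with its order. Lemma~\ref{L:poset} and the joint orders give three facts.
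\begin{itemize}
\item The $J_i$ are pairwise disjoint, since two tall rectangles with a common column have a common tall lower bound.
\item If $R$ is tall, then $J_R$ is an interval of some $J_i$, with the induced order.
\item If $R$ is short, then each $J_i$ is either disjoint from $J_R$ or an interval of $J_R$, with the induced order.
\end{itemize}

Define the new orders as follows. Reverse $I$ in $\prec$; every $I_R$ remains an interval. For each short $R$, reverse $<_R$ and then reverse each $J_i\subseteq J_R$ back again. Leave the other column orders unchanged.

Suppose that $R$ and $S$ meet. If both are short, apply the same operation to their joint order. Each $J_i$ that meets $J_R\cup J_S$ lies in one of $J_R\cap J_S$, $J_R\setminus J_S$, $J_S\setminus J_R$, so the result is a joint order. If they form a skew pair, their relative position is reversed in both directions, and the slope is unchanged. If exactly one of them, say $R$, is short, then $S$ is tall and $J_S\subseteq J_i\subseteq J_R$ for some $i$. The new order on $J_R$ is then a joint order, and the pair is not skew. If neither is short, the joint order is unchanged. So is the slope of a skew pair, because $I$ is contained in or disjoint from each of $I_R$ and $I_S$. We therefore have an arrangement with the same slopes.

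Now apply Lemma~\ref{L:rev} to reverse the rows of each of the disjoint grids $K_i=I\times J_i\subseteq T_i$. A tall $R$ changes only in its horizontal strip $I\times J_R$, which is a vertical strip of some $K_i$. By Lemma~\ref{L:replace}, $\st$ is preserved on $R$. If $R$ is short, give the new grid $R$ a half-turn. It then differs from the old one only in the vertical strips $I_R\times J_i$ with $J_i\subseteq J_R$, where the columns are reversed and the filling is changed. The horizontal strips of $I_R\times J_i$ are horizontal strips of $K_i$, so $\st$ is preserved on them. Applying Lemma~\ref{L:replace} once for each such $i$ shows that $\st$ is preserved on $R$. The remaining rectangles are not affected.
\end{proof}

These reversals reach every possible row order. This is implicit in the theory of $PQ$-trees~\cite{BL}, and we include a proof.

\begin{lem}\label{L:orders}
Let $\prec$ and $\prec'$ be linear orders on a finite set $X$, and let $\mathcal{I}$ be a family of sets which are intervals in both. Then $\prec$ can be turned into $\prec'$ by successively reversing intervals that overlap no member of $\mathcal{I}$.
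\end{lem}

\begin{proof}
Such reversals keep the members of $\mathcal{I}$ intervals. We use induction on $|X|$, and assume $|X|\ge2$. Call a nonempty set \emph{common} if it is an interval in both orders. It suffices to partition $X$ into at least two common blocks, none overlapping a member of $\mathcal{I}$, and to bring the blocks into the order $\prec'$ by permitted reversals. The induction hypothesis then applies inside each block.

If the maximal proper common sets are pairwise disjoint, take them as the blocks. Every member of $\mathcal{I}$ other than $X$ lies in a block. So any union of consecutive blocks may be reversed, and the blocks can be sorted.

Otherwise two maximal proper common sets intersect. Their union is common, so it is $X$. After reversing $X$ if necessary, one of them is initial in both orders. Cut $X$ at the ends of all sets that are initial in both orders. The resulting blocks already occur in the right order. If a common set $A$ meets both such an initial set $U$ and its complement, then $U\setminus A$ and $U\cup A$ are initial in both orders, so $A$ is a union of blocks. Hence no common set overlaps a block.
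\end{proof}

It remains to correct the column orders without disturbing the rows.

\begin{lem}\label{L:cols}
Two arrangements with the same row order and the same slopes are equivalent.
\end{lem}

\begin{proof}
Let the column orders be $<_R$ and $<'_R$. We use induction on the number of pairs $(R,\{y,y'\})$ such that $<_R$ and $<'_R$ disagree on $y,y'\in J_R$. If this number is positive, choose $R\in\cR$ maximal such that $<_R$ and $<'_R$ differ.

Cut $(J_R,<_R)$ between each column and its successor, unless that is also its successor in $<'_R$. Call the pieces \emph{runs}. Each run is an interval with the same internal order in $<_R$ and $<'_R$. Since the two orders differ, there are runs $C,D$ such that $D$ immediately follows $C$ in $<_R$ but precedes $C$ in $<'_R$. Put $K=I_R\times(C\cup D)$. We claim that
\begin{equation}\label{eq:claim}
\text{if $S\in\cR$ meets $K$, then either $S\le R$, or $S>R$ and $J_S$ lies in $C$ or in $D$.}
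\end{equation}

Let $S$ meet $K$, with $S\not\le R$. We first show that $J_R\cap J_S$ lies in a single run, which must then be $C$ or $D$. This is clear if it has one element. Otherwise Lemma~\ref{L:poset}(ii) gives $T\ge R,S$ with $J_T=J_R\cap J_S$. Here $T\ne R$, since $S\not\le R$. By the choice of $R$, the orders $<_T$ and $<'_T$ agree. So $J_T$ is an interval with the same order in $<_R$ and $<'_R$, and it lies in one run.

Next suppose that $R,S$ is a skew pair. The row order and the slope are the same in both arrangements, so $J_R\cap J_S$ is initial in both orders on $J_R$ or final in both. The run containing it is then first in both orders or last in both. Neither $C$ nor $D$ has this property. Hence $R,S$ is not a skew pair, and $S>R$ by Lemma~\ref{L:poset}(i). This proves~\eqref{eq:claim}.

For every $S\le R$, the sets $C$ and $D$ are adjacent intervals of $(J_S,<_S)$. Interchange them in all these orders. To see that this gives an arrangement, let $S\le R$ and let $T$ meet $S$. Then $I_T$ meets $I_R$. By~\eqref{eq:claim}, either $T\le R$, or $J_T$ lies in $C$ or in $D$, or $J_T$ is disjoint from $C\cup D$. In each case, interchanging $C$ and $D$ in the old joint order of $S$ and $T$ gives a new joint order. If $S,T$ is a skew pair, the second case is excluded. Then $C\cup D$ lies in $J_S\cap J_T$ or in $J_S\setminus J_T$, and the slope is unchanged.

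Apply Lemma~\ref{L:swap} to $K$. A rectangle $S\le R$ changes only in its vertical strip $I_S\times(C\cup D)$, which is a horizontal strip of $K$. Any other $S$ that meets $K$ changes only in its horizontal strip $I_R\times J_S$, which by~\eqref{eq:claim} is a vertical strip of $I_R\times C$ or of $I_R\times D$. In both cases Lemma~\ref{L:replace} shows that $\st$ is preserved on $S$. So the new arrangement is equivalent to the old one.

Finally, $D$ precedes $C$ in $<'_S$ for every $S\le R$. Hence the number of disagreements has decreased.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:bij}]
The usual orders on rows and columns form an arrangement. Since $\pi$ is admissible, ordering rows by $\sigma x$ and columns by $\tau y$ gives a second arrangement with the same slopes. By Lemmas~\ref{L:orders} and~\ref{L:rows}, the first is equivalent to an arrangement that has the row order of the second. By Lemma~\ref{L:cols}, it is equivalent to the second. Let $F\mapsto F'$ be the resulting bijection, and obtain $f(F)$ by moving the entry of $F'$ in each box $b$ to $\pi b$.
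\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:types}(a)]
Every thin maximal rectangle is a segment. So $f$ preserves $\st$ on all maximal rectangles, and hence it preserves $\alpha$ and $\beta$. The statements about rows and columns follow from the values of $\st$ on segments. For each good type the row sums or the column sums are preserved, so the number of 1's is too. Finally, the maximal rectangles of a convex polyomino are exactly the maximal nonempty product sets contained in it. They therefore correspond under $\pi$ whenever $\cP$ and $\pi\cP$ are convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (c), and use Proposition~\ref{P:bij} for the type $(ne,sE)$. Up to $\pi$, the map $f$ preserves the column sums and the nonempty rows. It therefore restricts to fillings with at most one 1 per column. For these fillings $sE=se$, and every chain of length at least 2 lies in a thick maximal rectangle. This gives (a), which clearly implies (b).

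Assume (b). Call $A\times B$ \emph{solid} if $|A|,|B|\ge2$ and $A\times B$ lies in a rectangle contained in $\cP$. If $|A|=|B|=2$, then $N(\cP;A,B;ne=2,se=1)$ equals 1 when $A\times B$ is solid and 0 otherwise. A larger product is solid if and only if all its $2\times2$ subproducts are, as one sees by taking its extreme rows and columns. Hence $\pi$ matches the solid sets of $\cP$ with those of $\pi\cP$. The thick maximal rectangles are the maximal solid sets, so they are matched as well.

Let $R,S$ be a skew pair. Since $R$ is maximal, $I_R\times(J_R\cup J_S)\not\subseteq\cP$. So there is a box $(x_1,y_3)\notin\cP$ with $x_1\in I_R\setminus I_S$ and $y_3\in J_S\setminus J_R$. In the same way there is a box $(x_3,y_1)\notin\cP$ with $x_3\in I_S\setminus I_R$ and $y_1\in J_R\setminus J_S$. Choose $(x_2,y_2)\in R\cap S$, and put $A=\{x_1,x_2,x_3\}$ and $B=\{y_1,y_2,y_3\}$. The only solid subsets of $A\times B$ are $\{x_1,x_2\}\times\{y_1,y_2\}$ and $\{x_2,x_3\}\times\{y_2,y_3\}$. There are three fillings to count, with 1's in the boxes
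\[\{(x_1,y_1),(x_2,y_2),(x_3,y_3)\},\quad\{(x_1,y_2),(x_2,y_1),(x_3,y_3)\},\quad\{(x_1,y_1),(x_2,y_3),(x_3,y_2)\}.\]
If the slope is positive, the first has $(ne,se)=(2,1)$ and the other two have $(ne,se)=(1,2)$. If it is negative, these values are exchanged. The same computation applies to $\pi R,\pi S$ with the sets $\sigma A,\tau B$. By (b) the two slopes agree, which proves (c).
\end{proof}

\section{Special cases: convex polyominoes and skew shapes}\label{S:special}

\textbf{1.} Call a choice of three rows and three columns a \emph{dent} of $\cP$ if they intersect $\cP$ in a $3\times3$ square with two opposite corners removed. Its slope is that of the diagonal which remains. The positive dent is the shape $\mathrm{D}$ of~\cite{JK}, where its asymmetry was noted. The last proof produces a dent from every skew pair. Conversely, in a convex polyomino the two $2\times2$ squares of a dent extend to a skew pair of the same slope. Since the condition on rectangles is automatic for convex shapes, we obtain the following.

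\begin{cor}\label{C:convex}
If $\cP$ and $\pi\cP$ are convex, then the equalities of Theorem~\ref{T:main}(a) hold if and only if $\pi$ preserves the slope of every dent.
\end{cor}

A dent contains two incomparable rows, so an intersection-free polyomino has none. Moreover, two moon polyominoes with the same multiset of row lengths differ by a permutation of rows and columns, since both can be sorted into the same Ferrers shape. Summing over all $A$ and all $B$ with $|B|=n$ therefore recovers the main theorems of~\cite{GP} and~\cite{BS}.

The polyomino $\cP$ in Figure~\ref{fig:1} is not covered by those theorems. Its skew pairs are
\[[3,4]\times[1,5],\ \ [4,5]\times[3,6]\qquad\text{and}\qquad[1,5]\times[3,4],\ \ [3,6]\times[4,5].\]
The permutation $\pi$ takes the first pair to a half-turn of itself and the second to a translate, so both stay positive.

Corollary~\ref{C:sym} gives a symmetric joint distribution for every intersection-free polyomino, convex or not. Examples are left-justified rows of arbitrary lengths in an arbitrary order. It also applies to the $\mathrm{D}$-free skew shapes, for which~\cite{JK} gives the equality of the two marginal distributions.

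\medskip
\textbf{2.} A \emph{skew shape} is a difference of two Young diagrams in English notation with the same top left corner. If one of its boxes is northwest of another, it contains the rectangle they span. In particular, it has no negative skew pair, since such a pair would lie in a single rectangle of the shape. Theorem~\ref{T:ineq}, with all row and column sums equal to 1, thus gives the skew shape conjecture of~\cite{JK}.

The proof compares two initial ideals of one ideal, in the spirit of~\cite{JW}. For skew shapes it needs only the classical Gr\"obner basis of a ladder determinantal ideal~\cite{Nar}, so that case may have been observed before. We use the following fact~\cite{Nar,Stu}: the $k\times k$ minors of a matrix of indeterminates form a Gr\"obner basis for the lexicographic order in which the variables decrease in English reading order.

\begin{proof}[Proof of Theorem~\ref{T:ineq}]
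If $\cP$ has a negative skew pair, the three fillings at the end of Section~\ref{S:proof} violate the inequality for $k=2$. For the converse, the case $k=1$ is trivial, so fix $k\ge2$.

For a polyomino $\cQ$, identify its nonnegative integer fillings with the monomials of $\mathbb{Q}[z_b:b\in\cQ]$, and grade this ring by row and column sums. Let $G(\cQ)$ be the set of $k\times k$ minors of the rectangles contained in $\cQ$. Fix a multidegree, and let $h$ be the dimension in that degree of the quotient by the ideal $(G(\cQ))$. In the lexicographic order above, the leading monomial of a minor is its $se$-chain of length $k$. If the rows are read from the bottom instead, it is its $ne$-chain. The monomials outside an initial ideal form a basis of the quotient, so
\[h\le\#\{F:se(F)<k\}\qquad\text{and}\qquad h\le\#\{F:ne(F)<k\}.\]
Call $\cQ$ \emph{tight} if $G(\cQ)$ is a Gr\"obner basis for the first order. Equivalently, the first inequality is an equality in every multidegree, or in every total degree. It suffices to show that a polyomino $\cP$ with no negative skew pair is tight.

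A skew shape $\cQ$ is tight. Indeed, a nonzero element of $(G(\cQ))$ lies in the ideal of $k\times k$ minors of a rectangle containing $\cQ$. Its leading monomial is therefore divisible by $k$ variables running strictly from northwest to southeast. These variables are boxes of $\cQ$, so they span a rectangle in $\cQ$. Their product is thus the leading monomial of a member of $G(\cQ)$.

A moon polyomino $\cQ$ is also tight. Choose $\pi$ such that $\pi\cQ$ is a Young diagram in English notation. Then $\pi$ carries $G(\cQ)$ to $G(\pi\cQ)$ up to signs, so the two quotients have the same Hilbert function. By Theorem~\ref{T:types}(a) for the type $(nE,se)$, or by~\cite{Rub}, the two shapes have equally many $01$-fillings with $n$ ones and $se<k$, for every $n$. Grouping monomials by their supports, we see that they have equally many monomials with $se<k$ in each total degree. Since $\pi\cQ$ is tight, so is $\cQ$.

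Now take two members of $G(\cP)$, lying in maximal rectangles $R$ and $S$. If $R$ and $S$ are disjoint, the leading monomials are coprime. Otherwise, by Lemma~\ref{L:poset}, $R$ and $S$ are comparable or form a positive skew pair. Then $R\cup S$ is a moon polyomino or a skew shape, so $G(R\cup S)\subseteq G(\cP)$ is a Gr\"obner basis containing both minors. In all cases their S-polynomial reduces to zero modulo $G(\cP)$. By Buchberger's criterion, $\cP$ is tight.
\end{proof}

\section{Discussion}\label{S:discussion}

We end by showing which hypotheses cannot be removed. Ferrers shapes are left-justified and are given by their row lengths from the bottom up.

\medskip
\textbf{1.} The following examples prove Theorem~\ref{T:types}(b). Reversing the rows exchanges each kind of northeast chain with its mirror image, so in each case it is enough to exhibit an asymmetry.

\emph{The seven types involving $NE$ or $SE$.} Take the shape $(3,2,1)$ and $n=5$. Either of the conditions $NE=2$ and $SE=2$ forces the only empty box to be $(1,1)$. That filling has $NE=2$ and $SE=3$, so even the separate distributions of $NE$ and $SE$ differ.

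\emph{The types $(nE,sE)$ and $(Ne,Se)$.} Take the shape $(3,3,3,2)$ and $n=5$. A chain of length 4 lies in the first two columns, and either of $nE=2$ and $sE=2$ allows at most two 1's per column. So $(nE,sE)=(4,2)$ forces 1's in $(1,1),(2,1),(3,2),(4,2)$, and the fifth 1 can be in any of the three boxes of column 3. Likewise $(nE,sE)=(2,4)$ forces 1's in $(4,1),(3,1),(2,2),(1,2)$, but now the fifth must be in $(1,3)$ or $(2,3)$. The counts are 3 and 2. Transposing gives an example for $(Ne,Se)$.

\emph{The type $(ne,se)$.} This failure is known~\cite{dM}, but we give a direct check. Take the shape $(4,4,4,3)$ and $n=7$. If $se=1$, the 1's in $[3]\times[3]$ form a nonempty $NE$-chain, ending at some box $(a,b)$. The other 1's can only be in the boxes $(x,4)$ with $a\le x\le3$ and $(4,y)$ with $b\le y\le3$. Since $(a+b-1)+(4-a)+(4-b)=7$, all these boxes are filled and the chain is a lattice path from $(1,1)$ to $(a,b)$. If $a,b\ge2$, the first box of the path with both coordinates at least 2 forms an $ne$-chain with $(1,1)$ and one of $(3,4)$, $(4,3)$. Hence at most five fillings have $(ne,se)=(2,1)$. On the other hand, consider the six paths from $(4,1)$ to $(1,4)$ with down and right steps
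\[DDDRRR,\quad DRRRDD,\quad RDRRDD,\quad RRDDDR,\quad RRDDRD,\quad RRDRDD.\]
For each of them, the 1's in either maximal rectangle are covered by two rows, two columns, or one of each. All six have $(ne,se)=(1,2)$.

\medskip
\textbf{2.} In Theorem~\ref{T:main} one cannot allow even a single prescribed column with two 1's. Take the shape $(4,4,4,3)$, column sums $(1,1,2,1)$, and no empty row. The filling with 1's in $(4,1),(4,2),(3,3),(2,3),(1,4)$ has $(ne,se)=(1,2)$. Now suppose that $se=1$. Let the 1's in columns 1, 2, 4 be in rows $w_1,w_2,w_4$, and let those in column 3 be in rows $p<q$. Then $w_1\le w_2\le p\le w_4\le3$. As no row is empty, $q=4$ and this sequence takes all the values $1,2,3$. Hence $ne=3$, and no filling has $(ne,se)=(2,1)$.

\medskip
\textbf{3.} For nonconvex shapes it matters that a chain must lie in a rectangle of $\cP$, as in the definition in~\cite{GP,BS}. In~\cite{PY} only the submatrix formed by the rows and columns of the chain has to lie in $\cP$. The two notions agree for convex polyominoes. With ours, Corollary~\ref{C:sym} applies to all almost-moon polyominoes. The asymmetric polynomials listed for two such shapes in~\cite[Section 5]{GP} evidently refer to the other notion. For instance, the second of them records chains of length 5 in a shape that contains no $5\times5$ square.

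\medskip
\textbf{4.} The necessity of admissibility in Theorem~\ref{T:main} relies on prescribing $A$ and $B$. If $\cP$ has a skew pair and a horizontal axis of symmetry, then reflection in that axis is not admissible, although it fixes $\cP$ and hence all the numbers obtained by summing over $A$ and $B$. We do not classify the coincidences among these coarser numbers.

\end{document}
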